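# Separating Languages of Infinite Forests by Counting EF

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an effective characterisation of the tuples of regular languages of infinite forests that can be separated by the temporal logic cEF, or by one of its fragments $\mathrm{cEF}_k$. This extends the characterisation of Blumensath and Lédl from definability to separation. For nondeterministic parity automata, separation is PSPACE-complete for EF, coNEXPTIME-complete for every $\mathrm{cEF}_k$ with $2\le k<\omega$, and EXPTIME-complete for cEF.

## 1 Introduction

The logic EF has a single modality, stating that some descendant has a given property. Its extension $\mathrm{cEF}_k$ counts such descendants up to $k$, and $\mathrm{cEF}=\mathrm{cEF}_\omega$ allows all finite thresholds. Definability in EF was shown to be decidable by Bojańczyk and Walukiewicz [5] for finite trees and by Bojańczyk and Idziaszek [4] for infinite forests. The main theorem of Blumensath and Lédl [3] characterises each $\mathrm{cEF}_k$ by equations in the syntactic algebra, and it implies that definability in $\mathrm{cEF}_k$ and in cEF is decidable.

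A language is definable exactly if a formula separates it from its complement. In this article we replace the language and its complement by an arbitrary tuple of regular languages. For words, this is known as the covering problem, or as the computation of pointlike sets [1, 14]. It cannot be solved just by checking equations: when an equation fails, one has to determine all consequences of the failure.

We characterise the separable tuples for every $1\le k\le\omega$, and we determine the exact complexity in each case. The complexity is not monotone in $k$. With a fixed threshold $k\ge2$, indistinguishability can force distant subtrees to be equivalent, and this makes the problem coNEXPTIME-complete. Without counting it is PSPACE-complete, and with unbounded counting it is EXPTIME-complete. Our characterisation is a least fixed point rather than a list of equations, and its proof does not use the theorem of [3].

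We are not aware of an earlier decision procedure for separation by these logics, even over finite trees. Separation of tree languages has been studied for piecewise testable languages [8] and for basic and graded modal logic [9]. See also [11] for separation by counting-free formulae.

Several of our tools have precedents. Saturating a family of sets along loops is the usual method for pointlike sets, and the closest case is that of $\mathcal R$-trivial semigroups [2]. Our rules are set-valued counterparts of the equations in [3, 4], and counting chains by their ends comes from [3]. Removing definable layers from a transitive structure is a technique of Fine [6].

Section 2 fixes the notation. The results are stated in Section 3. We prove the characterisation in Section 4 and the complexity bounds in Section 5.

## 2 Forests, automata, and types

Forests are ordered, finitely branching, possibly infinite, and labelled by a finite alphabet $\Sigma$. They have finitely many components. We write $0$ for the empty forest, $s+t$ for concatenation, and $a(s)$ for the tree with root label $a$ and *successor forest* $s$. We fix $1\le k\le\omega$.

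**Definition 2.1.** (a) A *forest formula* of $\mathrm{cEF}_k$ is a boolean combination of formulae $\mathsf E_l\varphi$, where $1\le l\le k$ is finite and $\varphi$ is a tree formula. A *tree formula* is a boolean combination of forest formulae and of tests $P_a$ for the root label. A forest satisfies $\mathsf E_l\varphi$ if the subtrees of at least $l$ of its vertices satisfy $\varphi$. Within a tree formula, forest formulae are evaluated in the successor forest of the root. We set $\mathrm{EF}:=\mathrm{cEF}_1$.

(b) Languages $L_1,\dots,L_r$ are *separable* if there are $\mathrm{cEF}_k$-definable languages $K_i\supseteq L_i$ with $K_1\cap\dots\cap K_r=\emptyset$.

For $r=2$, this is ordinary separation. Note that $\mathsf E_l$ counts the roots of a forest. The displayed semantics in [3] omits them, but the types and the relations $\sim^m_k$ on which that paper is based do count them. We follow the latter.

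**Definition 2.2.** An *automaton* consists of a finite set $Q$ of states, a relation $\Delta\subseteq A\times\Sigma\times A$, and a priority function on $A$, where $A:=Q\times Q$ is the set of *arcs*. For $e=(u,v)$, an *$e$-walk* is a sequence of consecutive arcs leading from $u$ to $v$. It may be empty if $u=v$.

A *pattern* is a forest in which some leaves, the *exits*, are labelled by arcs. All other vertices are *inner*. A *run* on a pattern $s$ assigns an arc $\rho(v)$ to each vertex such that

- every exit is assigned its label,
- for every inner vertex $v$, there is $(\rho(v),s(v),e)\in\Delta$ such that the arcs of the successors of $v$ form an $e$-walk, and
- every infinite branch satisfies the parity condition.

Let $[s]$ be the set of all $e$ such that, in some run, the arcs of the roots form an $e$-walk. For $F\subseteq A$, let $L_F$ be the set of forests $s$ with $[s]\cap F\ne\emptyset$.

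These are the usual nondeterministic parity automata on unranked forests, up to polynomial translations. Taking a disjoint union, we may assume that all given languages use the same automaton. We set $n:=|A|$.

Sets of arcs are composed as binary relations, and we set $aR:=\{d : (d,a,e)\in\Delta\text{ for some }e\in R\}$. Then $[s+t]=[s][t]$ and $[a(s)]=a[s]$. Replacing every exit, with label $e$ say, by a forest $u$ with $e\in[u]$ can only increase $[s]$. Conversely, a run remains a run if we replace disjoint subtrees by exits labelled with their arcs.

**Definition 2.3.** For a forest $s$, let $\mathrm{tp}(s)$ map each tree formula to the number of vertices satisfying it, truncated at $k$. A *type* is a pointwise limit of such functions, where $\{0,\dots,k\}$ carries the order topology.

The types form a compact metrisable space whose clopen sets correspond to the definable languages. We order them pointwise. This order is closed and increasing sequences converge.

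The forest operations extend continuously to types. The sum $X+Y$ is truncated pointwise addition. A letter $a$ and a type $X$ determine the truth value of each tree formula, which we write $(a,X)\models\varphi$. The type $aX$ is obtained from $X$ by adding $1$ at these formulae. We write $m\times X$ for an $m$-fold sum and $\omega\times X$ for the limit of these. Note that $X+Z=X$ if, and only if, $X\ge k\times Z$. We set

$$
\begin{aligned}
R(X)&:=\{e : X\text{ is a limit of types }\mathrm{tp}(s)\text{ with }e\in[s]\},\\
D(X)&:=\textstyle\bigcup\{R(Z): X+Z=X\},\\
E(X)&:=\textstyle\bigcup\{R(Z): Z\le X\}.
\end{aligned}
$$

**Lemma 2.4.**

(a) The conditions $e\in R(X)$, $e\in D(X)$, and $e\in E(X)$ define closed sets of types.

(b) $R(X)R(Y)\subseteq R(X+Y)$, $aR(X)\subseteq R(aX)$, and $R(X)\cup D(X)\subseteq E(X)$.

(c) $D$ and $E$ are monotone, and $X\ge k\times Y$ implies $E(Y)\subseteq D(X)$.

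(d) $L_1,\dots,L_r$ are inseparable if, and only if, the closures of the sets $\mathrm{tp}[L_i]$ have a common point.

*Proof.* In (a), the first set is closed by definition and the other two are projections of compact sets. Parts (b) and (c) follow from continuity and the remarks above. For (d), every closed set is the intersection of its clopen supersets. By compactness, finitely many closed sets therefore have empty intersection exactly if suitable clopen supersets do. A clopen set is empty exactly if it contains no type of a forest. ∎

## 3 Separation by cEF

By Lemma 2.4 (d), we have to find out which sets of arcs are contained in some $R(X)$. We generate them together with $D(X)$ and $E(X)$.

**Definition 3.1.** A *profile* is a triple $p=(R_p,D_p,E_p)$ of subsets of $A$ with $R_p\cup D_p\subseteq E_p$. A type $X$ *realises* $p$ if $R_p\subseteq R(X)$, $D_p\subseteq D(X)$, and $E_p\subseteq E(X)$. We abbreviate $(R,D,R\cup D\cup E)$ by $\langle R,D,E\rangle$, and we write $R_i,D_i,E_i$ for the components of $p_i$.

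There are three constructions on profiles. Sums put forests next to each other, clusters build infinite forests, and saturation describes the limit of a pumping process.

**Definition 3.2.** Let $p_1,\dots,p_r$ be profiles, called *premises*. The list may be empty and may contain repetitions.

(a) Give each premise a *weight* $m_i$, which is $1$ or, only if $k=\omega$, may be $\omega$. Set
$$D^\circ:=\bigcup_i D_i\cup\bigcup_{m_i\ge k}E_i$$
and let $D\supseteq D^\circ$. For $l\ge1$, let $\mathrm{Sh}_l$ be the set of all $e$ for which there is an $e$-walk with disjoint sets of positions $I_1,\dots,I_r$ such that $|I_i|=\min(m_i,l)$, the arcs at $I_i$ belong to $R_i$, and all other arcs belong to $D$. These sets decrease with $l$. Let $\mathrm{Sh}$ be their intersection.

Every profile $\langle R,D,\bigcup_iE_i\rangle$ with $R\subseteq\mathrm{Sh}$ is a *sum* of the premises with *parameter* $D$. The sum is *plain* if $D=D^\circ$.

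(b) Let $r\le n+1$ and $\emptyset\ne B\subseteq\Sigma$. Let $\mathrm{Cl}$ be the union of the sets $[\pi]$ over all patterns $\pi$ with the following properties.

- There is an inner vertex, all inner labels are in $B$, and all exit labels are in $\bigcup_iE_i$.
- Some exits are coloured, each by one number $i\le r$, and exits of colour $i$ have their label in $R_i$.
- Every letter of $B$ and every colour $1,\dots,r$ occurs strictly below every inner vertex.

Every profile $\langle R,\,R\cup\bigcup_iE_i,\,\emptyset\rangle$ with $R\subseteq\mathrm{Cl}$ is a *$B$-cluster* of the premises.

(c) For a profile $p$ and a set $O\subseteq\Sigma\cup A\cup\{2\}$, we define $\mathrm{sat}(p,O)$ as follows.

If $2\notin O$, set $S:=D_p\cup(O\cap A)$. Let $R$ be the least set containing $R_p$ with $b(S^*RS^*)\subseteq R$ for all letters $b\in O$. Then $\mathrm{sat}(p,O):=\langle R,S,E_p\rangle$.

If $2\in O$, set $S:=E_p\cup(O\cap A)$. Let $R$ be the union of the sets $[\pi]$ over all patterns $\pi$ with inner labels in $O$ and exit labels in $S$ such that $\pi$, and the successor forest of each inner vertex, contains an exit with label in $R_p$. Then $\mathrm{sat}(p,O):=\langle R,R\cup S,\emptyset\rangle$.

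In both cases $R_p\subseteq R$, and we have $\mathrm{sat}(p,\emptyset)=p$. The elements of $O$ stand for operations: applying a letter, adding a forest with a given arc, and doubling.

**Definition 3.3.** Let $G$ be a set of profiles. There are four kinds of *$G$-steps*. In (S2) and (S3), all premises at positions other than $i$ must belong to $G$.

- **(S1)** $p\xrightarrow{\{a\}}\langle aR_p,D_p,E_p\rangle$, for $a\in\Sigma$.
- **(S2)** $p_i\xrightarrow{O}q$, where $q$ is a plain sum of $p_1,\dots,p_r$ and $O\subseteq\bigcup_{j\ne i}E_j$. If $m_i\ge k$, or if $p_i=p_j$ for some $j\ne i$, every $O\subseteq\{2\}\cup\bigcup_jE_j$ is allowed.
- **(S3)** $p_i\xrightarrow{B\cup\{2\}}q$, where $q$ is a $B$-cluster of $p_1,\dots,p_r$.
- **(S4)** $p\xrightarrow{O}\mathrm{sat}(p,O)$, where $O$ is a *loop at $p$*. This means that some, possibly empty, sequence of $G$-steps leads from $p$ to $p$, that its labels have union $O$, and that its steps of kind (S4) have labels strictly contained in $O$.

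The last clause is a recursion on $|O|$.

One more effect has to be accounted for. If $k=2$, adding $s$ to the forest $a(s)+b(s)$ does not change its type. This depends on the two subforests being equivalent, which their profiles do not tell us. We therefore allow derivations to share their parts.

**Definition 3.4.** A *circuit over $G$* is a finite acyclic multigraph whose vertices, the *gates*, are labelled by profiles $(R_x,D_x,E_x)$. Edges lead from a gate to its *arguments*. They have weight $1$, except that edges leaving a sum gate may have weight $\omega$ if $k=\omega$. Let $\#(x,z)$ be the number of paths from $x$ to $z$, each counted with the product of its weights. Every gate $x$ has one of the following forms.

- An *input gate* has no arguments and a label in $G$.
- A *step gate* has one argument, whose label leads to that of $x$ by a sequence of $G$-steps.
- A *cluster gate* is labelled by a cluster of its arguments.
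- A *sum gate* is labelled by a sum of its arguments, with one premise for each edge, whose parameter satisfies
$$D^\circ\subseteq D_x\subseteq D^\circ\cup\bigcup\{E_z : z\ne x,\ \#(x,z)\ge k\}.$$

Let $G_k$ be the least set $G$ that contains all labels of all circuits over $G$.

We will often use that the components $D$ and $E$ never decrease along a step, or when passing from an argument to its gate.

**Theorem 3.5.** Let $1\le k\le\omega$. The languages $L_{F_1},\dots,L_{F_r}$ are $\mathrm{cEF}_k$-separable if, and only if, there is no $p\in G_k$ such that $R_p$ meets every $F_i$.

**Theorem 3.6.** Given an alphabet, an automaton, and sets $F_1,\dots,F_r$, deciding $\mathrm{cEF}_k$-separability is

- (a) PSPACE-complete for $k=1$,
- (b) coNEXPTIME-complete for every $2\le k<\omega$,
- (c) EXPTIME-complete for $k=\omega$.

The lower bounds already hold for two languages of finite forests. The upper bound in (b) also holds if $k$ is part of the input and written in binary.

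Applying Theorem 3.5 to a language and its complement, we recover the decidability results for $\mathrm{cEF}_k$ and cEF in [3]. Since inclusion of regular languages is decidable, we can also find separators by enumeration.

**Corollary 3.7.** It is decidable whether given regular languages are cEF-separable. If they are, one can compute the least $k$ for which they are $\mathrm{cEF}_k$-separable, together with separating formulae.

## 4 The proof of Theorem 3.5

We first show that every profile in $G_k$ is realised. The following lemma takes care of infinite patterns.

**Lemma 4.1.** Let $X=X+X$ and let $\pi$ be a pattern with $bX=X$ for all inner labels $b$. Suppose that every exit $v$ is assigned a type $Z_v\le X$, from a fixed finite set, with $\pi(v)\in R(Z_v)$. Let $\pi'$ range over $\pi$ and the successor forests of its inner vertices. Suppose that, whenever $X(\varphi)>0$, every $\pi'$ contains

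- an exit of type $X$, or
- infinitely many exits $v$ with $Z_v(\varphi)>0$, or
- infinitely many inner vertices with a label $b$ such that $(b,X)\models\varphi$.

Then $[\pi]\subseteq R(X)$.

*Proof.* For each of the finitely many pairs $(e,Z)=(\pi(v),Z_v)$, choose forests $u_j$ with $e\in[u_j]$ and $\mathrm{tp}(u_j)\to Z$. Substituting them for the exits we obtain forests $\pi_j$ with $[\pi]\subseteq[\pi_j]$. We show that $\mathrm{tp}(\pi_j)\to X$.

The type $X$ only takes the values $0$ and $k$. So it suffices to prove, for every formula $\mathsf E_l\varphi$, that for large $j$ and simultaneously for all $\pi'$,
$$\pi'_j\models\mathsf E_l\varphi\iff X(\varphi)>0.$$
We use induction on the nesting depth. By inductive hypothesis, for large $j$, an inner vertex with label $b$ satisfies $\varphi$ exactly if $(b,X)\models\varphi$. If $X(\varphi)>0$, each of the three alternatives therefore provides $l$ witnesses. If $X(\varphi)=0$, no inner vertex is a witness since $bX=X$. For large $j$, no substituted forest contains one either, since $Z_v\le X$. ∎

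For types $W,W'$, we write $W\to_oW'$ in the following cases:

- $o\in\Sigma$ and $W'=oW$;
- $o=2$ and $W'=W+W$;
- $o\in A$ and $W'=W+Z$, for some $Z$ with $o\in R(Z)$.

These relations are closed and they imply $W\le W'$.

**Lemma 4.2.** Let $Y_i$ realise $p_i$, for $i\le r$.

(a) The type $X:=\sum_im_i\times Y_i$ satisfies $D^\circ\subseteq D(X)$, and it realises every sum with a parameter $D\subseteq D(X)$.

(b) Every $B$-cluster is realised by a type $X\ge\sum_iY_i$ with $X\to_oX$ for all $o\in B\cup\{2\}$.

(c) If $X$ realises $p$ and $X\to_oX$ for all $o\in O$, then $X$ realises $\mathrm{sat}(p,O)$.

*Proof.* The inclusions for the components $D$ and $E$ follow from Lemma 2.4 and the inclusion for $R$. Note that $X=X+X$ implies $D(X)=E(X)$. Hence we concentrate on $R$.

(a) Let $e\in\mathrm{Sh}$ and $X_l:=\sum_i\min(m_i,l)\times Y_i$. A walk witnessing $e\in\mathrm{Sh}_l$ shows that $e\in R(X_l+Z_l)$, for some $Z_l$ with $X+Z_l=X$. As $X_l\le X_l+Z_l\le X$, these types converge to $X$. Hence $e\in R(X)$.

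(b) Choose forests $w_j$ whose types converge to $W:=\sum_iY_i$, and let $t_j$ be the forest satisfying
$$t_j=w_j+\sum_{b\in B}b(t_j).$$
Let $X$ be the limit of a convergent subsequence of $\mathrm{tp}(t_j)$. Every subtree of $t_j$ occurs infinitely often. Passing to the limit, we obtain $X=X+X$, $W\le X$, and $bX=X$ for $b\in B$. We also obtain that $X(\varphi)>0$ implies $W(\varphi)>0$ or $(b,X)\models\varphi$, for some $b\in B$.

Consider a pattern as in Definition 3.2 (b). Assign $Y_i$ to the exits of colour $i$. To an uncoloured exit with label $e$, assign a fixed type $Z_e\le X$ with $e\in R(Z_e)$. Every letter of $B$ and every colour occurs infinitely often below each inner vertex, so Lemma 4.1 applies.

(c) If $2\notin O$, then $S\subseteq D(X)$ and hence $b(S^*R(X)S^*)\subseteq R(X)$, for all letters $b\in O$. If $2\in O$, then $S\subseteq E(X)$. We apply Lemma 4.1, assigning $X$ to the exits with label in $R_p$ and types $Z_e$ as above to the others. ∎

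**Proposition 4.3.** Every profile in $G_k$ is realised by some type.

*Proof.* Let $G$ be the set of all realised profiles. It suffices to show that circuits over $G$ only have labels in $G$.

Call $p\xrightarrow{O}q$ *valid* if, for every $Y$ realising $p$, there is some $X\ge Y$ realising $q$ such that, for each $o\in O$, there are types with
$$Y\le W\to_oW'\le X.$$
Validity is preserved under composition, where we take the union of the labels. We claim that all $G$-steps are valid.

For (S1), take $X:=aY$. For (S2) and (S3), use Lemma 4.2 (a) and (b), realising every premise equal to $p_i$ by $Y$. For (S4), we know by induction on $|O|$ that $p\xrightarrow{O}p$ is valid. Iterating it we obtain realisations $Y=Y_0\le Y_1\le\cdots$ of $p$. Their limit $X$ also realises $p$. For $o\in O$, we have $Y_j\le W_j\to_oW'_j\le Y_{j+1}$. Both $W_j$ and $W_j'$ converge to $X$, so $X\to_oX$. Now Lemma 4.2 (c) applies.

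Given a circuit over $G$, we choose, from the bottom up, a type $X_x$ realising the label of each gate $x$. We do so such that $X_x$ is at least the weighted sum of the types of its arguments. This ensures that $X_x\ge\#(x,z)\times X_z$ for all $z$. Input, step, and cluster gates are covered by the above. At a sum gate we take the weighted sum itself. If $\#(x,z)\ge k$, then $E_z\subseteq D(X_x)$ by Lemma 2.4 (c). Hence Lemma 4.2 (a) applies. ∎

For the converse, we partition the set of all trees into definable classes, one class at a time.

**Definition 4.4.** A *stratification* consists of disjoint sets of trees $H_1,\dots,H_N$, each defined by a tree formula, and a circuit over $G_k$ with distinguished gates $z_1,\dots,z_N$. There is no path from $z_i$ to $z_j$ for $i<j$. Each index is declared *thin* or *thick*. We write $(R_i,D_i,E_i)$ for the label of $z_i$.

A vertex has *class* $i$ if its subtree belongs to $H_i$. Let $\nu_i(s)$ be the number of vertices of class $i$ in $s$ that have no proper ancestor of class $i$. We require the following, for every $i$ and all $t\in H_i$.

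- **(I1)** $[t]\subseteq R_i$.
- **(I2)** Every vertex of $t$ has a class $j\le i$, and this class satisfies $E_j\subseteq E_i$.
- **(I3)** If $j<i$ and $E_j\not\subseteq D_i$, then $\nu_j(t)=\#(z_i,z_j)$.
- **(I4)** If $i$ is thick, then $D_i=E_i$. If $i$ is thin, the vertices of class $i$ in $t$ form a finite chain.

Set $c_j(s):=\min(k,\nu_j(s))$ for thin $j$, and $c_j(s):=\min(1,\nu_j(s))$ for thick $j$. For finite $l$, the condition $c_j(s)\ge l$ is definable. Indeed, for thin $j$, the number $\nu_j(s)$ equals the number of vertices of class $j$ without a proper descendant of class $j$.

Let $W_i$ be the set of forests in which every vertex has a class and the largest class is $i$. We set $W_0:=\{0\}$. The logic cannot refer to the roots of a forest, but the next lemma shows that it recovers enough information about them.

**Lemma 4.5.** $W_i$ is a finite union of definable sets $K$, for each of which we can add a sum gate $x$ with arguments among $z_1,\dots,z_i$ such that the following holds for all $s\in K$.

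(a) $[s]\subseteq R_x$.

(b) If a component of $s$ has class $j$, then $z_j$ is an argument of $x$ or $E_j\subseteq D_x$. Consequently, $E_j\subseteq E_x$ for every class $j$ occurring in $s$.

(c) If $E_j\not\subseteq D_x$, then $\nu_j(s)=\#(x,z_j)$. This number is less than $k$, and it is $0$ if $j$ is thick.

(d) If $i>0$, then $z_i$ is an argument of $x$. If furthermore $i$ is thin, $k\ge2$, and $\#(x,z_i)=1$, then $s$ has exactly one component of class $i$.

*Proof.* Fix a vector $c=(c_1,\dots,c_i)$ with $c_j\le k$ for thin $j$, $c_j\le1$ for thick $j$, and $c_i\ge1$. (For $i=0$, it is empty.) By downward induction on $j$ we define numbers $\mu_j$, using
$$
\begin{aligned}
h_j&:=\sum_{j'>j}\mu_{j'}\cdot\#(z_{j'},z_j),\\
J_j&:=\bigcup\{D_{j'}: j'>j,\ \mu_{j'}>0\}\cup\bigcup\{E_{j'}: j'>j,\ \mu_{j'}+h_{j'}\ge k\},
\end{aligned}
$$
where $0\cdot\omega=\omega\cdot0=0$. We *skip* $j$ if $j<i$ and $E_j\subseteq J_j$, and then we set $\mu_j:=0$. Otherwise, $\mu_j:=\max(0,c_j-h_j)$.

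If $j$ is not skipped, then $h_j$ is finite, and it is $0$ for thick $j$. To see this, consider a path from $z_{j'}$ to $z_j$ with $j'>j$ and $\mu_{j'}>0$. If $\mu_{j'}=\omega$, then $E_j\subseteq E_{j'}\subseteq J_j$. If the path has an edge of weight $\omega$, or if $j$ is thick, then $E_j\subseteq D_{j'}\subseteq J_j$. In each case $j$ would be skipped.

Let $x$ have $\mu_j$ edges of weight $1$ to $z_j$, or one edge of weight $\omega$ if $\mu_j=\omega$. Take the largest allowed parameter and $R_x:=\mathrm{Sh}$. Then $\#(x,z_j)=\mu_j+h_j$, and hence $J_0\subseteq D_x$. Choose $l$ with $\mathrm{Sh}_l=\mathrm{Sh}$. Let $K$ consist of all $s\in W_i$ such that

- $c_j(s)=c_j$ whenever $c_j$ is finite, and
- $c_j(s)\ge l+h_j$ whenever $\mu_j=\omega$.

These conditions describe an open neighbourhood of $c$. By compactness, finitely many such sets $K$ cover $W_i$.

Let $s\in K$ have $r_j$ components of class $j$. By downward induction we prove:

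$(*)$ Either $r_j=\mu_j$, or we have $E_j\subseteq J_{j-1}$ and $r_j\ge\mu_j$, where $\mu_j=\omega$ is read as $l$ in the inequality. If $j$ is not skipped, then also $\nu_j(s)=r_j+h_j$.

This is clear if $j$ is skipped. Suppose it is not, and let $j'>j$. If $E_{j'}\subseteq J_j$, then $E_j\not\subseteq E_{j'}$. So $\#(z_{j'},z_j)=0$ and, by (I2), trees in $H_{j'}$ have no vertex of class $j$. Otherwise, $r_{j'}=\mu_{j'}$ by inductive hypothesis. If this number is positive, then $D_{j'}\subseteq J_j$, and by (I3) each component of class $j'$ contributes $\#(z_{j'},z_j)$ to $\nu_j(s)$. Hence $\nu_j(s)=r_j+h_j$.

Three cases remain for the first assertion.

- If $j$ is thin and $c_j<k$, then $r_j=\mu_j$.
- If $j$ is thin and $c_j=k$, then $\mu_j+h_j\ge k$ and the second alternative holds.
- If $j$ is thick, then $\mu_j=\min(1,r_j)$, and $\mu_j=1$ implies $E_j=D_j\subseteq J_{j-1}$.

This proves $(*)$. Together with (I1), it yields $[s]\subseteq\mathrm{Sh}_l$, which is (a). It also yields (b) and the equality in (c). The bounds in (c) hold by the choice of $D_x$ and by (I4). Finally, (d) follows from $\#(x,z_i)=\mu_i=c_i$. ∎

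The set $W_i$ does not change when classes are added later. We fix its cover once and for all.

Suppose that $T:=H_1\cup\dots\cup H_N$ does not contain all trees. We construct a further class. Call a vertex *new* if it has no class. Ancestors of new vertices are new. We first choose a nonempty *base* $H^\circ$ and a gate $y$.

**Case (α).** Some tree outside $T$ has the form $a(s)$ where $s$ has no new vertices. Then $s$ belongs to a set $K$ in the cover of some $W_i$. Put $H^\circ:=\{a(s'):s'\in K\}\setminus T$. Add the gate $x$ of Lemma 4.5, and a gate $y$ applying to it the step (S1) for $a$. We call $i$ the *parent* of $N+1$.

**Case (β).** Otherwise, every new vertex has a new successor. The *kind* of a new vertex is the pair $(B,C)$, where $B$ is the set of labels of its new proper descendants and $C$ is the set of classes of its descendants. Choose a minimal kind $(B,C)$ that occurs. Let $H^\circ$ consist of the trees outside $T$ in which all new vertices have kind $(B,C)$ and a label in $B$. By minimality, it contains the subtree at any new successor of a vertex of this kind.

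Let $C'$ contain $\max C$ and all $j\in C$ with
$$E_j\not\subseteq\bigcup\{E_{j'}:j'\in C,\ j'>j\}.$$
Then $|C'|\le n+1$ and $\bigcup_{j\in C'}E_j=\bigcup_{j\in C}E_j$. Let $y$ be the $B$-cluster gate with arguments $z_j$, $j\in C'$, and $R_y:=\mathrm{Cl}$. The *parent* of $N+1$ is $\max C$. If $C$ is empty, so is $C'$, and the parent is $0$.

In both cases $H^\circ$ is definable, $T\cup H^\circ$ is closed under subtrees, and every $t\in H^\circ$ satisfies
$$[t]\subseteq R_y\quad\text{and}\quad E_j\subseteq E_y\ \text{ for all classes $j$ occurring in $t$.}\tag{1}$$
In Case (α), this follows from Lemma 4.5. In Case (β), cut a run at the topmost vertices that have a class, and colour those with a class in $C'$ accordingly. Let $v$ be new and $j\in C'$. On a path from $v$ to a vertex of class $j$, the first class $j'$ that appears satisfies $j'\ge j$ and $E_j\subseteq E_{j'}$. Hence $j'=j$. So every colour occurs below $v$, and the pattern is as required in Definition 3.2 (b).

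Next we enlarge the base. Let $q$ be the label of $y$. A loop $O$ at $q$, with respect to $G_k$, is *permitted* if

- $O=\emptyset$, or
- $2\in O$, or
- we are in Case (α) and $k\ge2$.

Choose a maximal permitted loop $O$. Let $z_{N+1}$ be the step gate with argument $y$ and label $\mathrm{sat}(q,O)$. The index $N+1$ is thick if $2\in O$ or we are in Case (β), and thin otherwise.

If $O=\emptyset$, put $H_{N+1}:=H^\circ$. Otherwise, let $S$ be as in Definition 3.2 (c), and call a class $j\le N$ *light* if $E_j\subseteq S$. A *base vertex* is one whose subtree is in $H^\circ$. An *upper vertex* is a new vertex that is not a base vertex. Let $H_{N+1}$ consist of all trees such that

1. there is a base vertex, and every upper vertex has a label in $O$ and a base vertex below it;
2. every vertex of a class $j\le N$ that is not light lies below a base vertex;
3. if $2\notin O$, there is only one base vertex.

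**Lemma 4.6.** The result is again a stratification.

*Proof.* First we check definability, where we may assume that $O\ne\emptyset$. Condition 1 is definable. If $2\in O$, then by (1) Condition 2 just says that all classes that occur are light. If $2\notin O$, we are in Case (α) with $k\ge2$, so Condition 3 is definable. By Lemma 4.5 (c), Condition 2 then says that $c_j(t)=\#(x,z_j)$ for all $j$ that are not light.

(I1) For $2\notin O$, use (1) and induction along the finite path of upper vertices. For $2\in O$, cut a run at the topmost vertices that are not upper. By (1), this gives a pattern as in Definition 3.2 (c).

(I2) The subtree at a new vertex of $t\in H_{N+1}$ again belongs to $H_{N+1}$. For the other vertices use (1) and Condition 2.

(I4) holds by construction.

(I3) If $N+1$ is thick, then $E_j\not\subseteq D_{N+1}=E_{N+1}$, so both numbers are $0$. If it is thin, Condition 2 and Lemma 4.5 (c) give $\nu_j(t)=\#(x,z_j)=\#(z_{N+1},z_j)$. ∎

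**Proposition 4.7.** Starting with the empty stratification, after finitely many extensions every tree has a class.

*Proof.* Suppose otherwise. No pair $(a,K)$ is used twice in Case (α). No pair $(B,C)$ is used twice in Case (β) either: a tree in the later base only contains classes from $C$, so it would already belong to the earlier base. Hence every index is the parent of only finitely many others. By König's Lemma, there are classes $i_0,i_1,\dots$, each the parent of the next.

Let $y_m$, $q_m$, and $O_m$ be the gate $y$, its label, and the loop chosen for $i_m$. The circuit has a path from $y_{m+1}$ through $z_{i_m}$ to $y_m$. Dropping an initial segment, we may assume that $D$ and $E$ are constant along all these paths. The sum gates on them are then plain. So $q_m$ leads to $q_{m+1}$ by a step (S4) with label $O_m$, followed either by (S2) and (S1), or by (S3).

Give the step (S2) its largest allowed label, and let $U_m$ be the union of the labels of these steps. Dropping another initial segment, we may assume that each element of $U:=\bigcup_mU_m$ lies in infinitely many $U_m$. Note that $2\in U_m$ if $k=1$ or if $i_{m+1}$ comes from Case (β).

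We claim that $O_m=U$ for some $m\ge1$. Otherwise $O_m\subsetneq U$ for all $m\ge1$. Choose $1\le m<m'$ with $q_m=q_{m'}$ and $U_m\cup\dots\cup U_{m'-1}=U$. Then $U$ is a loop at $q_m$. It is permitted for $i_m$, by the preceding remark applied to $U_{m-1}$. This contradicts the maximality of $O_m$.

Fix such an $m$, set $i:=i_m$, and take a tree $t$ in the base of $i_{m+1}$. We show that $t\in H_i$, which is a contradiction. When $i_{m+1}$ was created, every vertex of $t$ was new or had a class at most $i$. Every new vertex had a label in $U$ and a descendant of class $i$. Hence $O_m\neq\emptyset$, and $t$ satisfies Condition 1 for $H_i$.

Suppose that $2\in U$. Every class $j<i$ in $t$ satisfies $E_j\subseteq E_{q_{m+1}}=E_{q_m}$ by (1), so it is light. Hence $t\in H_i$.

Suppose that $2\notin U$. Then $k\ge2$, both classes come from Case (α), and $i$ is thin. Moreover, the sum gate $x$ of $i_{m+1}$ has a single edge to $z_i$, and it has weight $1$. By Lemma 4.5 (d), we have $t=a(u+t'+u')$ where $t'\in H_i$ and the components of $u$ and $u'$ have classes $j<i$. By Lemma 4.5 (b), each of these satisfies $E_j\subseteq U_m$ or $E_j\subseteq D_x=D_{q_m}$. So they are light and, by (I2), so are all classes in $u$ and $u'$. Hence $t$ inherits Conditions 2 and 3 from $t'$. ∎

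*Proof of Theorem 3.5.* If some $R_p$ with $p\in G_k$ meets every $F_i$, the languages are inseparable by Proposition 4.3 and Lemma 2.4 (d).

Suppose there is no such $p$. By Proposition 4.7 and Lemma 4.5, the set of all forests is a finite union of definable sets $K$, each with a profile $p\in G_k$ such that $[s]\subseteq R_p$ for all $s\in K$. So each $K$ is disjoint from some $L_{F_i}$. Let $K_i$ be the complement of the union of those $K$ that are disjoint from $L_{F_i}$. Then $L_{F_i}\subseteq K_i$ and $\bigcap_iK_i=\emptyset$. ∎

## 5 The proof of Theorem 3.6

We begin with the upper bounds. There are at most $8^n$ profiles and exponentially many labels $O$.

**Lemma 5.1.** The sets $\mathrm{Cl}$ and the profiles $\mathrm{sat}(p,O)$ can be computed in polynomial space.

*Proof.* For $2\notin O$ this is immediate. In the other cases we have to find a pattern with a suitable run. Apart from local conditions, the requirement is that each inner vertex has proper descendants of each of $g$ given sorts. For saturation, $g=1$. For clusters, the sorts are the letters of $B$ and the colours, and we also check locally that every inner vertex has an inner successor.

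The requirement is recognised by a Büchi automaton of polynomial size. It gives each inner vertex a number $j$ modulo $g$. Either some successor has sort $j$, or one inner successor is *designated* and inherits $j$. All other inner successors receive $j+1$. Every infinite branch must contain infinitely many vertices that are not designated.

In an accepting run, every vertex with number $j$ has a descendant of sort $j$. This suffices for $g=1$. For clusters, every inner vertex lies on an infinite branch, and all numbers recur on it. Conversely, designating along shortest paths to the required sort gives an accepting run.

The product with the given automaton can be turned into a parity automaton of polynomial size, and its nonemptiness is in NP. ∎

For sums we use the standard description of walks by flows (cf. [16]) and the following theorem of Papadimitriou [13]. Solvability over $\mathbb N$ of $h$ linear equations in $N$ unknowns, with integer coefficients and constants bounded by $a$ in absolute value, can be decided in time $(Nha)^{O(h^2)}$.

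**Lemma 5.2.** Suppose we are given sets $R,D\subseteq A$, a set $G'$ of profiles, and a list of weighted premises with $D^\circ\subseteq D$. We ask whether premises of weight $1$ from $G'$ can be added such that $R\subseteq\mathrm{Sh}$, with parameter $D$. This can be decided in exponential time if the list has polynomial length, and in nondeterministic exponential time if it has exponential length.

*Proof.* First, replace each premise of weight $\omega$ by one of weight $1$. Its arcs are the pairs $(u,u)$ such that some closed walk at $u$ uses only arcs from $D$ and contains an arc from $R_i$. Whatever premises are added, this does not change $\mathrm{Sh}$. In one direction, repeat the closed walk $l$ times. In the other, let $r$ be the total number of premises and take $l>(r+1)|Q|$. The positions of the premises of weight $1$ cut a witnessing walk into at most $r+1$ pieces with arcs in $D$. One piece has more than $|Q|$ positions from $I_i$, so it contains a closed walk as required.

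To witness $R\subseteq\mathrm{Sh}$, each premise $p$ now chooses a function $f:R\to R_p$, where $f(e)$ is the arc it contributes to the $e$-walk. For the given premises we enumerate these functions, or guess them if the list is long.

For the additional premises, introduce one unknown for each of the at most $n^n$ functions available to some $p\in G'$. It counts how often the function is chosen. For $e\in R$ and $d\in D$, a further unknown counts the remaining uses of $d$ in the $e$-walk. The number of occurrences of an arc in the $e$-walk is an affine expression in these unknowns.

By Euler's Theorem, a multiset of arcs can be arranged into a $(u,v)$-walk exactly if it satisfies the flow equations and its support is reachable from $u$. We enumerate the supports of all walks and enforce them by equations with slack variables. Each resulting system has polynomially many equations, exponentially many unknowns, and exponentially bounded entries. So [13] applies. ∎

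**Corollary 5.3.** Given $G$, all plain sums and clusters of premises from $G$, and all $G$-steps, can be computed in exponential time.

*Proof.* Clusters are covered by Lemma 5.1. Consider a plain sum $q$, or a step (S2) leading to $q$ with label $O$. At most $3n+2$ premises suffice to include $p_i$, a repetition of $p_i$, and witnesses for all arcs in $D^\circ$, in $\bigcup_jE_j$, and in $O$. We enumerate these lists. Further premises with $m_j\ge k$ can be deleted, since their arcs lie in $D^\circ$. For the others we use Lemma 5.2 with
$$G':=\{p\in G: D_p\subseteq D_q,\ E_p\subseteq E_q\},$$
or with $G':=\emptyset$ if $k=1$.

Loops are found by induction on $|O|$. Form the graph of all steps allowed in a cycle for $O$. Then $O$ is a loop at $p$ exactly if each of its elements appears on an edge inside the strongly connected component of $p$. ∎

**Proposition 5.4.** Separability is in EXPTIME for $k=\omega$ and in PSPACE for $k=1$.

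*Proof.* In both cases every sum gate is plain. For $k=1$, this follows from the monotonicity of $E$. For $k=\omega$, the equation $\#(x,z)=\omega$ requires a path with an edge $x'\to y'$ of weight $\omega$. Then $E_z\subseteq E_{y'}$ is contained in the set $D^\circ$ of $x'$, and hence in that of $x$.

So $G_k$ is the least set $G$ closed under plain sums, clusters, and $G$-steps. By Corollary 5.3, it can be computed in exponential time.

Let $k=1$. In a plain sum or a cluster we may delete premises as long as $\bigcup_jE_j$ stays the same. The same conclusion and the same labels remain available. If some premise has the same component $E$ as the conclusion, we can delete all others and obtain an $\emptyset$-step, that is, a $G$-step for $G=\emptyset$. As $E$ is constant on every cycle, it follows by induction on $|O|$ that loops do not depend on $G$. Consequently, $G_1$ is the least set closed under

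- $\emptyset$-steps, and
- plain sums and clusters with at most $n$ premises, each having a strictly smaller component $E$ than the conclusion.

A single such sum or cluster can be verified in polynomial space. The same holds, nondeterministically, for an $\emptyset$-step. For (S4) we guess the cycle step by step, storing the current profile and the union of the labels. The recursion has depth at most $|O|+1$.

To verify $p\in G_1$, we guess a sequence of $\emptyset$-steps backwards from $p$. Then we guess a sum or cluster of the second kind and verify its premises recursively. This recursion has depth at most $n+1$. The claim follows by Savitch's Theorem. ∎

**Proposition 5.5.** For $2\le k<\omega$, given in binary, inseparability is in NEXPTIME.

*Proof.* It suffices to give a nondeterministic exponential-time procedure that, given $G\subsetneq G_k$, produces an element of $G_k\setminus G$. We can then start with $\emptyset$ and repeat it at most $8^n$ times.

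Some circuit over $G$ has a gate $x_0$ with a label outside $G$ such that all gates below $x_0$ have labels in $G$. Call a sum gate *critical* if it is not plain. If $x_0$ is not critical, its label is found by Corollary 5.3. Otherwise we shrink the circuit.

For every critical gate $x$ and every $e\in D_x\setminus D^\circ$, fix $k$ distinct paths from $x$ to one gate $z$ with $e\in E_z$. *Select* the paths of $x_0$ and, recursively, those of every critical gate on a selected path. The component $D$ strictly decreases when leaving a critical gate. So each path contains at most $n$ further critical gates, and the recursion has depth at most $n$. The number of selected paths is therefore at most
$$\Pi:=(2kn^2)^n.$$

Call the endpoints of selected paths *key gates*. They include all critical gates on these paths. Cut the selected paths at all key gates. For each key gate, arrange the pieces starting there into their prefix tree. Use fresh copies of the gates in its interior, and identify its leaves with the corresponding key gates. Redirect all remaining edges to input gates with the same labels.

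Distinct selected paths survive as distinct paths, so we again have a circuit over $G$. Next, replace every maximal chain of copies having only one edge to a non-input gate by a single step gate. This is possible because no copy is critical. There are at most $2\Pi$ prefix trees, each with at most $\Pi$ leaves. Hence $O(\Pi^2)$ non-input gates remain, with $O(\Pi^2)$ edges between them.

Only the number of edges from sum gates to input gates is still unbounded. At each sum gate $x$, keep at most $2n$ of them, enough to witness $D^\circ$ and $\bigcup_jE_j$. We guess this part of the circuit and check the path counts. The existence of the missing premises is verified by Lemma 5.2, with $G':=\{p\in G:D_p\subseteq D_x,\ E_p\subseteq E_x\}$. All other gates are checked by Corollary 5.3. ∎

We turn to the lower bounds. First, the number of languages does not matter.

**Lemma 5.6.** For every $k$, separability of $r$ languages reduces in polynomial time to separability of two. The reduction preserves finiteness of forests.

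*Proof.* Let $r\ge3$ and take new letters $f,g$. Let $M_i$ be the set of nonempty sums of trees $f(g(s))$ with $s\in L_i$. We claim that $L_1,\dots,L_r$ are separable exactly if
$$M_1,\ \dots,\ M_{r-2},\ M_{r-1}+g(L_r)$$
are. If $X$ is a common limit of the former languages, then $\omega\times fgX$ is one of the latter.

Conversely, let $\psi_1,\dots,\psi_r$ separate the former. We may assume that they forbid the new letters. For $i\le r-2$, every forest in $M_i$ satisfies:

> every $g$-vertex satisfies $\psi_i$ and, if some $g$-vertex satisfies $\psi_r$, then so does one below an $f$-vertex.

Every forest in the last language satisfies:

> some $g$-vertex satisfies $\psi_r$, and all $g$-vertices below $f$-vertices satisfy $\psi_{r-1}$.

These statements are definable and jointly unsatisfiable. Each round adds a constant number of states per language, so $r-2$ rounds take polynomial time. ∎

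**Proposition 5.7.** Separability is PSPACE-hard for $k=1$ and EXPTIME-hard for $k=\omega$.

*Proof.* Nonemptiness of the intersection of a list of finite automata is PSPACE-hard for words [10] and EXPTIME-hard for finite trees of bounded degree [15]. We use words, viewed as chains, for $k=1$ and trees for $k=\omega$.

A nonempty intersection contains a tree with at most $N$ levels, where $N$ is the product of the numbers of states. Allowing dummy chains below the leaves, we may assume that all its leaves have the same depth. Choose the first primes $p_1,\dots,p_h$ such that their product $P$ exceeds $N$. Their number and their values are polynomially bounded.

We *decorate* a tree by adding to each label the position of the vertex among its siblings and an index $j\le h$. Consider the following languages of finite decorated trees (of chains, if $k=1$).

- For each given automaton, take all decorations of the trees it accepts.
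- For each $j\le h$, take the trees whose vertices can be numbered modulo $p_j$ as follows: leaves have number $1$, each vertex has one more than each of its successors, and no vertex with index $j$ has number $0$.

These languages have automata of polynomial size. If the original intersection is nonempty, they have a common element, since no number between $1$ and $N$ is divisible by all $p_j$. So they are inseparable.

For the converse, note that every finite tree is cEF-definable up to the order of siblings. By induction, we can specify the number of proper descendants and the number of subtrees of each shape. These numbers determine the successor forest, since a largest subtree is a component and can be subtracted. Likewise, a finite chain is EF-definable among chains. Leaves are definable, and if $\chi$ defines $w$, then $P_a\wedge\mathsf E_1\chi\wedge\neg\mathsf E_1\mathsf E_1\chi$ defines $a(w)$.

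If our languages are inseparable, we can therefore choose one member of each such that all of them have the same subtrees with at most $P$ levels. There is no subtree with exactly $P$ levels: if its root had index $j$, it could not occur in the language for $p_j$. So each chosen tree has fewer than $P$ levels and is a subtree of all the others. Hence they are equal, and the original intersection is nonempty. ∎

The last reduction represents a grid as a product of two binary trees, as in lower bounds for products of modal logics [12]. Here it is the counting threshold that forces the two directions to commute.

**Proposition 5.8.** For $2\le k<\omega$, inseparability is NEXPTIME-hard, even for two finite languages of finite trees.

*Proof.* We use the following NEXPTIME-hard problem (see [7]). We are given a set of tiles with horizontal and vertical constraints, a corner tile, and a number $N$ in unary. The question is whether the $2^N\times2^N$ square can be tiled.

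Put $w_j:=1$ if $N-j$ is even, and $w_j:=k-1$ otherwise. We use labels $(i,b,j,c)$ with $i,j\le N$ and bits $b,c$. A *grid tree* has root label $(0,0,0,0)$, and a vertex with label $(i,b,j,c)$ has the following successors:

- if $i<N$, for $b'=0,1$ in this order, $w_j$ *horizontal* ones with label $(i+1,b',j,c)$;
- if $j<N$, for $c'=0,1$ in this order, one *vertical* one with label $(i,b,j+1,c')$;
- if $i=j=N$, one leaf labelled by a tile.

For $i,j<N$, we call the four labels $(i+1,b',j+1,c')$ *diagonal* for the vertex. Each of them occurs exactly $w_j+w_{j+1}=k$ times below it. An *extended* tree is defined in the same way, except that each such vertex has one additional successor for each diagonal label. These labels then occur $k+1$ times below it.

In a grid tree, the subtrees with $(i,j)=(N,0)$ and those with $(i,j)=(0,N)$ are complete binary trees, each ending in a sequence of $2^N$ tiles. Let $L_1$ consist of the grid trees in which the former sequences satisfy the vertical constraints, the latter satisfy the horizontal ones, and the leftmost leaf carries the corner tile. Let $L_2$ consist of all extended trees. Both languages have automata of polynomial size, since it suffices to record the label, the first tile, and the last tile of a subtree.

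Suppose there is a tiling. The bits along a branch determine a position in the square. Label all leaves of a grid tree and of an extended tree accordingly. By induction from the leaves, subtrees with the same coordinates have the same type. Indeed, the type of each additional successor is already present in $k$ disjoint copies, so adding it changes nothing. Hence $L_1$ and $L_2$ are inseparable.

Conversely, suppose they are inseparable. As they are finite, there are $s\in L_1$ and $t\in L_2$ with the same type. Call two vertices *equivalent* if they satisfy the same tree formulae. Within $s$ and $t$, each equivalence class is defined by one formula. So every vertex $u$ of $s$ is equivalent to a vertex $u'$ of $t$.

We claim that the $k$ descendants of $u$ with a given diagonal label are all equivalent. Otherwise, every class with this label would occur fewer than $k$ times below $u$, and hence equally often below $u'$. But the totals are $k$ and $k+1$.

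For a vertex $u$ of $s$ with label $(i,b,j,c)$ and words $x\in\{0,1\}^{N-i}$, $y\in\{0,1\}^{N-j}$, let $\tau_u(x,y)$ be the set of tiles reached from $u$ by paths whose horizontal edges read $x$ and whose vertical edges read $y$. Each such edge increases $i+j$ by one. So this set can be described in EF, and it is the same for equivalent vertices.

We show by induction from the leaves that it is a singleton. If $i=N$ or $j=N$, the path is unique. Otherwise, write $x=b'x'$ and $y=c'y'$. Each relevant successor of $u$ contributes a singleton. This singleton equals $\tau_v(x',y')$ for some descendant $v$ with label $(i+1,b',j+1,c')$. All these vertices $v$ are equivalent, so the singletons coincide.

At the root we thus obtain a function from the square to the tiles. Its columns and rows are the sequences checked by $L_1$, so it is a tiling. ∎

Theorem 3.6 follows from Propositions 5.4, 5.5, 5.7, and 5.8, together with Lemma 5.6.
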